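# A short proof of the optimal depth-three upper bound for Inner Product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurumukhani, Kleber, Paturi, Rosin and Talebanfard proved that Inner Product on $n$ pairs of bits is an OR of $\mathrm{poly}(n)\cdot(9/5)^n$ 2-CNFs, which is optimal up to the polynomial factor. Their proof treats six regions of inputs separately and uses bivariate saddle-point asymptotics and a numerical optimizer. We give a short elementary proof. One random formula serves all inputs, and its analysis is the Cauchy–Schwarz inequality together with the identities $5^2=3^2+4^2=1^2+2^2+2^2+4^2$.

## 1. Introduction

Let $\mathrm{IP}_n(x,y)=x_1y_1\oplus\cdots\oplus x_ny_n$. Let $\mathsf{Size}_3^k(f)$ be the least number of $k$-CNFs whose OR is $f$. For fixed $k$ this is, up to a polynomial factor, the size of the smallest OR-AND-OR circuit for $f$ with bottom fan-in $k$.

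**Previous results.** Golovnev, Kulikov and Williams [3] and Frankl, Gryaznov and Talebanfard [2] raised the problem of determining $\mathsf{Size}_3^2(\mathrm{IP}_n)$. Göös, Guan and Mosnoi [4] showed that, up to polynomial factors, it lies between $(9/5)^n\approx 2^{0.848n}$ and $2^{(0.965\ldots)n}$. Amano [1] obtained the upper bound $2^{0.952n}$. Gurumukhani, Kleber, Paturi, Rosin and Talebanfard [5] closed the gap by proving the upper bound $\mathrm{poly}(n)\cdot(9/5)^n$, with an unspecified polynomial.

To my knowledge, theirs is the only previous proof. It divides the orbits of inputs into six regions and chooses formulas separately for each. Three regions need coefficient asymptotics for bivariate generating functions, and two of these also need an interval-arithmetic solver.

**What is new.** We give a self-contained proof of their theorem, with an explicit polynomial.

> **Theorem.** $\mathsf{Size}_3^2(\mathrm{IP}_n)=O\big(n^4\,(9/5)^n\big)$.

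The new observation is that each building block of [5] tests whether two coordinates lie in the same class of a partial partition. If the two halves of the input are independent and identically distributed, the acceptance probability is therefore a collision probability. Cauchy–Schwarz bounds it from below *whatever the distribution is*. This removes the regions, the generating functions and all use of a computer.

Section 2 is the complete proof. Section 3 records two by-products: $n^4$ can be lowered to $n^2$, and $\mathsf{Size}_3^3(\mathrm{IP}_n)=O(n^2\,2^{n/2})$.

**What is borrowed.** Our tests are the blocks Nand (taken twice), Matching and 2Imp of [5]. The first two already appear in [4], and 2Imp was discovered in [5]. Applying random symmetries and covering by independent samples are standard steps [4, 5, 6]. Our final padding step is a variant of a reduction in [5]. No result of these papers is assumed.

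## 2. The proof

View an input as a word $z$ over the alphabet $\Sigma=\{00,01,10,11\}$, whose $i$-th letter is $(x_i,y_i)$. Then $\mathrm{IP}(z)$ is the parity of the number of letters $11$ in $z$.

### A random test

A *test* is one of the following four 2-CNFs on two letters $(x,y)$ and $(x',y')$. Each test comes with disjoint subsets of $\Sigma$, called its *classes*, and each class has a *weight*. A *random test* is drawn with the probabilities in the last column.

| Test | Classes | Weights | Probability |
|---|---|---|---|
| $\neg(x\wedge y)\ \wedge\ \neg(x'\wedge y')$ | $\{00,01,10\}$ | $5$ | $11/36$ |
| $(x=x')\wedge(y=y')$ | $\{00\},\{01\},\{10\},\{11\}$ | $1,2,2,4$ | $15/36$ |
| $(x=x')\wedge(x\to y)\wedge(x'\to y')$ | $\{00,01\},\{11\}$ | $3,4$ | $5/36$ |
| $(y=y')\wedge(y\to x)\wedge(y'\to x')$ | $\{00,10\},\{11\}$ | $3,4$ | $5/36$ |

For a test $T$ and a letter $a$, let $w_T(a)$ be the weight of the class of $T$ containing $a$, or $0$ if there is none. We need three facts about the table.

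**(a)** A test accepts two letters if and only if they lie in the same class. In particular, an accepted pair contains the letter $11$ twice or not at all.

**(b)** For every test, the squares of the weights of its classes sum to $25$.

**(c)** For every letter $a$, a random test $T$ has $\mathbb E\,w_T(a)=100/36=25/9$. Indeed,

$$
\begin{aligned}
a=00:&\qquad 11\cdot5+15\cdot1+5\cdot3+5\cdot3=100,\\
a=01:&\qquad 11\cdot5+15\cdot2+5\cdot3+5\cdot0=100,\\
a=10:&\qquad 11\cdot5+15\cdot2+5\cdot0+5\cdot3=100,\\
a=11:&\qquad 11\cdot0+15\cdot4+5\cdot4+5\cdot4=100.
\end{aligned}
$$

### The collision bound

Let $m\ge1$. Draw independent random tests $T_1,\dots,T_m$, and define the random 2-CNF

$$F(u,v)=\bigwedge_{i=1}^m T_i(u_i,v_i),\qquad u,v\in\Sigma^m.$$

**Lemma 1.** *Let $\mu$ be any distribution on $\Sigma^m$. If $u,v\sim\mu$ are independent of each other and of $F$, then* $\Pr[F(u,v)=1]\ge(5/9)^{2m}$.

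*Proof.* First fix the tests. A *box* is a set $B=C_1\times\cdots\times C_m$, where $C_i$ is a class of $T_i$. Its weight $w(B)$ is the product of the weights of the $C_i$.

The boxes are disjoint. By (a), $F$ accepts $(u,v)$ exactly when $u$ and $v$ lie in the same box. By (b), $\sum_B w(B)^2=25^m$. So Cauchy–Schwarz gives

$$
\Pr_{u,v}[F(u,v)=1]=\sum_B\mu(B)^2\ \ge\ \frac{W^2}{25^m},
\qquad\text{where}\quad
W=\sum_B\mu(B)\,w(B)=\mathbb E_u\prod_{i=1}^m w_{T_i}(u_i).
$$

Now average over the tests. They are independent, so by (c) the product $\prod_i w_{T_i}(u_i)$ has mean $(25/9)^m$ for every fixed $u$. Hence $\mathbb E\,W=(25/9)^m$, and

$$
\Pr[F(u,v)=1]\ \ge\ \frac{\mathbb E[W^2]}{25^m}\ \ge\ \frac{(\mathbb E\,W)^2}{25^m}=\Big(\frac59\Big)^{2m}.\qquad\blacksquare
$$

### Shuffling and covering

Call a word *even* if every letter occurs in it an even number of times.

**Lemma 2.** *For every $m\ge1$ there is a family of at most $t=\lceil 3m(m+1)^3(9/5)^{2m}\rceil$ 2-CNFs on $\Sigma^{2m}$ such that each accepts only words with $\mathrm{IP}=0$, and every even word is accepted by at least one.*

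*Proof.* Let $\pi$ be a uniformly random permutation of the $2m$ positions, independent of $F$. Define the random 2-CNF $G(z)=F(u,v)$, where $u$ and $v$ are the two halves of the permuted word $\pi z$. By (a), $G$ accepts only words with $\mathrm{IP}=0$.

Fix an even word $z$, with $2k_a$ copies of each letter $a$. Let $S\subseteq\Sigma^m$ be the set of words with $k_a$ copies of each letter $a$. There are at most $(m+1)^3$ possible vectors $j=(j_a)_{a\in\Sigma}$ of letter counts for $u$, since the four counts sum to $m$. The vector $j$ occurs with probability

$$\prod_{a\in\Sigma}\binom{2k_a}{j_a}\Big/\binom{2m}{m}.$$

Each factor is largest at $j_a=k_a$, so $j=k$ has probability at least $(m+1)^{-3}$.

The event $j=k$ says exactly that $(u,v)\in S\times S$. The word $\pi z$ is uniform among the rearrangements of $z$, and these include all of $S\times S$. So, conditioned on this event, $u$ and $v$ are independent and uniform on $S$. Lemma 1 gives

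$$\Pr[G(z)=1]\ \ge\ p:=(m+1)^{-3}(5/9)^{2m}.$$

Take $t$ independent copies of $G$. The expected number of even words rejected by all of them is at most $16^m(1-p)^t\le 16^m e^{-3m}<1$. So for some choice of the copies there is no such word. $\blacksquare$

### Proof of the Theorem

There are four sets $A\subseteq\Sigma$ with $11\in A$ and $n+|A|$ even. For each of them, let $s_A$ be a word listing each letter of $A$ once. Take the family of Lemma 2 with $2m=n+|A|$, and for each of its members $G$ form the 2-CNF $z\mapsto G(zs_A)$ on $\Sigma^n$, by substituting $s_A$ for the last $|A|$ letters. Since $2m\le n+4$, this gives $O(n^4(9/5)^n)$ formulas in all. We check that their OR is $\mathrm{IP}_n$.

If $G(zs_A)=1$, then $\mathrm{IP}(zs_A)=0$. Since $s_A$ contains exactly one $11$, we get $\mathrm{IP}(z)=1$.

Conversely, suppose $\mathrm{IP}(z)=1$, and let $A$ be the set of letters occurring an odd number of times in $z$. Then $11\in A$ and $n+|A|$ is even. The word $zs_A$ is even, so $G(zs_A)=1$ for some $G$ in the family. $\blacksquare$

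## 3. Remarks

Nothing in this section is needed for the Theorem.

**Where the numbers come from.** The weight of a class is $9$ times its probability when $x$ and $y$ are independent bits, each equal to $1$ with probability $2/3$. Fact (b) says that every test accepts two independent such letters with probability exactly $(5/9)^2$, so Lemma 1 is tight. The probabilities of the tests are then the unique solution of the linear equations saying that all four letters have the same expected weight.

**A smaller polynomial.** In Lemma 2, let $\pi$ also exchange the two bits of each letter, independently with probability $1/2$. This preserves $\mathrm{IP}$, and $G$ remains a 2-CNF.

Suppose the even word $z$ has $2k_h$ letters with exactly $h$ ones, for $h=0,1,2$. Then $\pi z$ is uniform among the words with these three counts. Let $S\subseteq\Sigma^m$ consist of the words with counts $k_0,k_1,k_2$. Since $\binom{2k}{k}=\Theta(4^k/\sqrt{k+1})$,

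$$\Pr[\pi z\in S\times S]=\prod_{h=0}^{2}\binom{2k_h}{k_h}\Big/\binom{2m}{m}=\Omega(1/m).$$

Using this in place of $(m+1)^{-3}$ gives

$$\mathsf{Size}_3^2(\mathrm{IP}_n)=O\big(n^2(9/5)^n\big).$$

**Bottom fan-in three.** Replace the table by the single test $(x\wedge y)=(x'\wedge y')$. This is the 3-CNF

$$(\neg x\vee\neg y\vee x')\wedge(\neg x\vee\neg y\vee y')\wedge(\neg x'\vee\neg y'\vee x)\wedge(\neg x'\vee\neg y'\vee y).$$

Its classes are $\{11\}$ and $\{00,01,10\}$, and we give both weight $1$. Fact (a) still holds, and the constants $25$ and $25/9$ in (b) and (c) become $2$ and $1$. The bound in Lemma 1 becomes $2^{-m}$. The rest of the proof, including the previous remark, is unchanged, so

$$\mathsf{Size}_3^3(\mathrm{IP}_n)=O\big(n^2\,2^{n/2}\big).$$

The best earlier bound that I know of is Amano's $2^{0.692n}$ [1].

## References

1. K. Amano. Depth-three circuits for inner product and majority functions. *ISAAC 2023*, LIPIcs 283, 7:1–7:16.
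2. P. Frankl, S. Gryaznov and N. Talebanfard. A variant of the VC-dimension with applications to depth-3 circuits. *ITCS 2022*, LIPIcs 215, 72:1–72:19.
3. A. Golovnev, A. S. Kulikov and R. R. Williams. Circuit depth reductions. *ITCS 2021*, LIPIcs 185, 24:1–24:20.
4. M. Göös, Z. Guan and T. Mosnoi. Depth-3 circuits for inner product. *Information and Computation* 300 (2024), 105192.
5. M. Gurumukhani, D. Kleber, R. Paturi, C. Rosin and N. Talebanfard. Optimal depth-three circuits for inner product. *CCC 2026*, LIPIcs 383, article 27. The description above refers to arXiv:2601.04446.
6. S. Hirahara. A duality between depth-three formulas and approximation by depth-two. Preprint, 2017.
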